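\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[margin=29mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}

\title[Existence and non-existence of maximum $h$-scattered subspaces]{Maximum $h$-scattered subspaces: a uniform threshold and a counterexample to the linear MRD conjecture}
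\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $1\le h\le n-2$, $g=\gcd(n,h+1)$ and $\kappa=\min\{h+1,n-h-1\}$. We show that, for every $q$, the space $V(r,q^n)$ contains a maximum $h$-scattered $\F_q$-subspace as soon as $r\ge h+1$, $(h+1)\mid rn$ and
$$
r\ge\frac{h+1}{g}\,(g+1)\kappa^2(\kappa-1).
$$
Thus $r\ge\frac32(h+1)^4$ suffices for every $n$, whereas the threshold of Giannoni and Neri grows linearly with $n$. The subspaces are obtained from a random skew polynomial. We also show that a threshold cannot be dispensed with. If $n$ is a large power of two, $h+1=n/2$, $r$ is a prime with $n/2<r\le0.66\,n$, and $q$ is large, then $V(r,q^n)$ has no maximum $h$-scattered subspace. Equivalently, there is no $\F_{q^n}$-linear $[2r,r,n/2+1]$ MRD code. This disproves the linear MRD conjecture.
\end{abstract}

\maketitle

\section{Introduction}

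Write $V(r,q^n)$ for a vector space of dimension $r$ over $\F_{q^n}$, and assume that $1\le h\le n-2$ and $r\ge h+1$. An $\F_q$-subspace $U$ that spans $V(r,q^n)$ over $\F_{q^n}$ is \emph{$h$-scattered} if no $h$-dimensional $\F_{q^n}$-subspace meets it in $\F_q$-dimension larger than $h$. By \cite[Theorem~2.3]{CMPZ}, such a subspace satisfies
\[
\dim_{\F_q}U\le\frac{rn}{h+1}.
\]
It is \emph{maximum} if it attains this bound. This requires $r$ to be \emph{admissible}, that is, $(h+1)\mid rn$.

A maximum $h$-scattered subspace of $V(r,q^n)$ exists exactly when there is an $\F_{q^n}$-linear MRD code with parameters $[rn/(h+1),r,n-h]_{q^n/q}$; see \cite{ZZ,MNT}. The long-length case of the linear MRD conjecture \cite[Conjecture~4.2(2)]{NZ} predicts existence for every $q$ and every admissible $r$. The same question is raised in \cite[Section~8]{ZZ}.

The answer is positive when $(h+1)\mid r$ and when $h=n-3$ \cite{CMPZ}, when $h=1$ \cite{BL,BBL,BGMP,CMPZ17}, and when $(n,h)=(6,2)$ \cite{BGGMN}. Put $g=\gcd(n,h+1)$. For general parameters, Giannoni and Neri \cite[Theorem~1.1]{GN} proved existence for every $q$ and every admissible
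\begin{equation}\label{eq:GN}
r\ge\frac{h+1}{g}\bigl(h(n-h-2)+1\bigr).
\end{equation}
Their method has since been extended to evasive subspaces and subspace designs \cite{G}, but to our knowledge \eqref{eq:GN} is still the best threshold. For fixed $h$ it leaves open a range of dimensions that grows with $n$. Our first result bounds this range in terms of $h$ alone.

\begin{theorem}\label{thm:exist}
Put $\kappa=\min\{h+1,n-h-1\}$. For every prime power $q$, the space $V(r,q^n)$ contains a maximum $h$-scattered subspace if $r$ is admissible and
\[
r\ge\frac{h+1}{g}\,(g+1)\kappa^2(\kappa-1).
\]
In particular, this is so for every $n$ and every admissible $r\ge\frac32(h+1)^4$.
\end{theorem}

For $g>1$, this threshold is lower than \eqref{eq:GN} exactly when $n>(g+1)\kappa^2+\kappa$. For instance, if $h=2$ and $3\mid n$, it gives $r\ge72$ in place of $r\ge2n-7$.

One would like to remove the threshold altogether. Our second result shows that this is impossible.

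\begin{theorem}\label{thm:nonexist}
Let $\gamma<2/3$, let $n$ be a power of two that is sufficiently large in terms of $\gamma$, and put $h=n/2-1$. There is $q_0=q_0(n)$ such that, for every prime power $q\ge q_0$ and every prime $r$ with
\[
n/2<r\le\gamma n,
\]
the space $V(r,q^n)$ contains no maximum $h$-scattered subspace. Equivalently, there is no $\F_{q^n}$-linear $[2r,r,n/2+1]_{q^n/q}$ MRD code.
\end{theorem}

Here every $r$ is admissible, and for $\gamma>1/2$ and large $n$ the interval contains primes. Hence the linear MRD conjecture is false, in every characteristic. We do not determine the exact threshold, and our counterexamples require very large $n$ and $q$.

The proof of Theorem~\ref{thm:exist} is a first-moment argument, like that of \cite{GN}. It is carried out over a skew polynomial ring with coefficients in $\F_{q^{n/g}}$, where each random coefficient contributes a factor $q^{-n/g}$ to the failure probability. We then pass to a simple module of the ring. For polynomials of degree one, subspaces of this shape occur in \cite{BGMP} and \cite{BGGMN}, and the latter paper uses a degree argument related to our Proposition~\ref{prop:specialize}. Quotients of skew polynomial rings were used to construct MRD codes by Sheekey \cite{Sheekey}.

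For Theorem~\ref{thm:nonexist}, we attach to a maximum subspace a hypersurface without rational points in a Grassmannian. We show that it splits into $r$ conjugate components, each determined by $n$ points on a line. This step uses the relations among invariants of points on a line studied in \cite{HMSV}. We then find an irreducible component of the intersection of the $r$ hypersurfaces that is stable under Frobenius, and the Lang--Weil estimate gives a contradiction. This last device is familiar from the theory of exceptional scattered polynomials \cite{BZ}.

Section~\ref{sec:criterion} fixes notation, and Section~\ref{sec:skew} proves Theorem~\ref{thm:exist}. Section~\ref{sec:det} factors the hypersurface. Sections~\ref{sec:six} and~\ref{sec:regular} construct transversal intersections in a Grassmannian of bounded size. Section~\ref{sec:nonexist} uses them to prove Theorem~\ref{thm:nonexist}.

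\section{A criterion for maximum subspaces}\label{sec:criterion}

Put
\[
L=\F_{q^n},\qquad k=h+1,\qquad t=n/g,\qquad \ell=k/g.
\]
The admissible dimensions are $r=\ell s$ with $s\ge g$, and a maximum subspace then has dimension $N=ts$. Unmarked tensor products are over $\F_q$, and $\K$ is an algebraic closure of $\F_q$.

\begin{lemma}\label{lem:criterion}
Let $U$ be an $\F_q$-space of dimension $N$, let $V=V(r,q^n)$, and let $\iota\colon U\to V$ be $\F_q$-linear. Then $\iota$ is injective with maximum $h$-scattered image if and only if
\[
D\otimes U\longrightarrow V,\qquad d\otimes u\longmapsto d\,\iota(u),
\]
is bijective for every $k$-dimensional $\F_q$-subspace $D$ of $L$.
\end{lemma}
\begin{proof}
By \cite[Proposition~2.3]{GN}, the first condition holds if and only if the kernel of $L\otimes U\to V$ has no nonzero vector of rank weight at most $k$. The vectors of rank weight at most $k$ are those lying in some $D\otimes U$. Finally, $D\otimes U$ and $V$ both have $\F_q$-dimension $rn$.
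\end{proof}

The dual of a linear MRD code is MRD \cite{Delsarte}; see also \cite[Section~2]{GN}. Hence, for $g>1$ and fixed $q,n,s$, the existence problem is unchanged when $k$ is replaced by $n-k$.

\begin{lemma}\label{lem:span}
Let $Q$ be a power of $q$, and let $v_i\in\K^d$, $i\in\Z$, be vectors such that $v_{i+1}$ is the coordinatewise $Q$-th power of $v_i$. Then any $d$ consecutive terms have the same span as the whole sequence.
\end{lemma}
\begin{proof}
One of $v_i,\dots,v_{i+d}$ lies in the span of the terms preceding it in this list. The $Q$-th power map sends that span onto itself, so the span contains every term.
\end{proof}

\section{A random construction with skew polynomials}\label{sec:skew}

Let $E=\F_{q^t}\subseteq L$, and let $R=E[\phi]$ be the skew polynomial ring with $\phi e=e^q\phi$. The space
\[
\mathcal V=(L\otimes_ER)^\ell=\bigoplus_{v\ge0}L^\ell\phi^v
\]
is a left $L$-space and a right $R$-module. Fix $m\ge1$ and $P=\sum_{a=0}^m\omega_a\phi^a$, where $\omega_a\in L^\ell$. For each $k$-dimensional $\F_q$-subspace $D$ of $L$, consider the homomorphism of right $R$-modules
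\[
\Psi_D\colon D\otimes R\longrightarrow\mathcal V,\qquad d\otimes\rho\longmapsto dP\rho .
\]
Define $\varepsilon_a\colon D\otimes E\to L$ by $\varepsilon_a(d\otimes e)=de^{q^a}$. If $y=\sum_cy_c\phi^c$ with $y_c\in D\otimes E$, then
\begin{equation}\label{eq:Psi}
\Psi_D(y)=\sum_{v\ge0}\Bigl(\sum_{a+c=v}\varepsilon_a(y_c)\,\omega_a\Bigr)\phi^v .
\end{equation}
Note that $D\otimes E$ and $L^\ell$ both have $\F_q$-dimension $kt$.

\begin{proposition}\label{prop:specialize}
If every $\Psi_D$ is injective, then $V(\ell s,q^n)$ contains a maximum $h$-scattered subspace for every $s>km$.
\end{proposition}
\begin{proof}
Let $U=E\otimes\F_{q^s}$, and let $\tau$ be the automorphism $e\otimes z\mapsto e^q\otimes z$. The ring $U$ is a product of finite fields, which $\tau$ permutes transitively. Choose $\alpha$ with $\F_{q^s}=\F_q(\alpha)$. Since norms of finite fields are surjective, there is a unit $c\in U$ with $c\,\tau(c)\cdots\tau^{t-1}(c)=\alpha$. Letting $\phi$ act as $u\mapsto c\,\tau(u)$ makes $U$ a left $R$-module on which $\phi^t$ acts as $\alpha$. A submodule is therefore a $\tau$-stable ideal, so $U$ is simple. Its dimension over $\F_q$ is $ts$.

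Put $V=\mathcal V\otimes_RU=(L\otimes_EU)^\ell$, an $L$-space of dimension $\ell s$, and let $\iota(u)=P\otimes u$. The map in Lemma~\ref{lem:criterion} is obtained by tensoring $\Psi_D$ with $U$. Its cokernel is $C\otimes_RU$, where $C$ is the cokernel of $\Psi_D$.

For every $j$, the map $\Psi_D$ sends the elements of degree at most $j$ injectively to elements of degree at most $j+m$. Hence $\dim_{\F_q}C\le ktm<ts$. The $\F_q$-dual of $C\otimes_RU$ is $\Hom_R(C,U^*)$. It is zero, because $U^*$ is a simple right module of dimension $ts$. Thus Lemma~\ref{lem:criterion} applies.
\end{proof}

\begin{proposition}\label{prop:random}
Put $\nu=(k-1)(g+1)$ and $m=k\nu-1$. There is a choice of $P$ for which every $\Psi_D$ is injective.
\end{proposition}
\begin{proof}
Choose $\omega_0,\dots,\omega_m$ independently and uniformly. Multiplying $D$ by a scalar does not affect injectivity, so we may assume $1\in D$. If $\Psi_D$ has a nonzero kernel, dividing on the right by a power of $\phi$ gives a kernel element with $y_0\ne0$.

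Fix $D$ and $0\ne y_0\in D\otimes E$. Let $\mathcal E_v$ be the event that $\Psi_D(y)\equiv0\pmod{\phi^{v+1}}$ for some $y$ with constant term $y_0$. These events decrease with $v$. The event $\mathcal E_v$ depends only on $\omega_0,\dots,\omega_v$, and it is unchanged when $y_0$ is multiplied by an element of $E^*$. We claim that, for $v\le m$,
\begin{equation}\label{eq:step}
\varepsilon_v(y_0)\ne0\quad\Longrightarrow\quad\Pr(\mathcal E_v)\le q^{-t}\Pr(\mathcal E_{v-1}),
\end{equation}
where $\mathcal E_{-1}$ is the certain event. For $v=0$ this is clear.

Let $v\ge1$, and fix $\omega_0,\dots,\omega_{v-1}$ for which $\mathcal E_{v-1}$ holds, with witness $y$. Let $T_v$ be the map induced by $\Psi_D$ modulo $\phi^v$. Its source and target have the same finite dimension. Let $I\le L^\ell$ be the $E$-space of coefficients of $\phi^{v-1}$ in those $\Psi_D(y')$ that vanish modulo $\phi^{v-1}$. The kernel of $T_v$ contains $(\ker T_{v-1})\phi$ and also $y$, so it is larger than the kernel of $T_{v-1}$. The same then holds for the cokernels, which means that $I\ne L^\ell$.

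Every witness for $\mathcal E_{v-1}$ has the form $y+y'\phi$ with $\Psi_D(y')\equiv0\pmod{\phi^{v-1}}$. By \eqref{eq:Psi}, the event $\mathcal E_v$ therefore forces $\varepsilon_v(y_0)\omega_v$ into a fixed coset of $I$. This vector is uniform in $L^\ell$, and \eqref{eq:step} follows.

Write $y_0=\sum_id_i\otimes e_i$, where $d_1,\dots,d_k$ is a basis of $D$. Then $\varepsilon_a(y_0)=0$ means $\sum_id_i^{q^{-a}}e_i=0$. The Moore determinant of the $d_i$ is nonzero, so this cannot hold for $k$ consecutive values of $a$. Hence \eqref{eq:step} applies to at least $\nu$ values of $v$, and $\Pr(\mathcal E_m)\le q^{-t\nu}$. The number of pairs $(D,y_0E^*)$ with $1\in D$ is
\[
\gauss{n-1}{k-1}\frac{q^{kt}-1}{q^t-1}<2^kq^{(k-1)(n-k+t)}\le q^{(k-1)(n+t)}=q^{t\nu}.
\]
So with positive probability none of the events $\mathcal E_m$ occurs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
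If $g=1$, then $(h+1)\mid r$ and \cite[Theorem~2.6]{CMPZ} applies. If $g>1$, duality allows us to assume $k=\kappa$. The hypothesis reads $s\ge k^2(k-1)(g+1)$, so $s>km$ for the $m$ of Proposition~\ref{prop:random}. Now apply Proposition~\ref{prop:specialize}. The last assertion holds because $(g+1)/g\le3/2$ for $g>1$.
\end{proof}

\begin{remark}
Suppose that $g=n-h-1\ge2$ and $r\ge(h+1)g(g^2-1)$. Write $r=\ell s+j$ with $0\le j<\ell$. Theorem~\ref{thm:exist} gives a maximum subspace $U$ of $V(\ell s,q^n)$. By \cite[Proposition~5.1]{GN}, the subspace $U\oplus\F_q^j$ is $h$-scattered of dimension $\lfloor rn/(h+1)\rfloor$. For fixed $g$, this replaces the quadratic threshold of \cite[Theorem~1.2]{GN} by one that is linear in $h$.
\end{remark}

\section{The determinant of a maximum subspace}\label{sec:det}

From now on, $n=2k\ge4$ is a power of two and $r$ is an odd prime. We say that $q$ is \emph{large} if it exceeds a bound depending only on $n$ and $r$.

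For any $m$, let $\sigma$ act on $\K^{\Z/m}$ by $(\sigma y)_{i+1}=y_i^q$. Its fixed vectors are the $(d^{q^i})_i$ with $d\in\F_{q^m}$, so $\sigma$ is the Frobenius map of $\F_{q^m}\otimes\K=\K^{\Z/m}$. We multiply vectors coordinatewise, and we call $\sigma$-stable objects \emph{rational}. The rational points of the Grassmannian $G$ of $k$-dimensional subspaces of $\K^{\Z/n}$ are the subspaces $D$ of Lemma~\ref{lem:criterion}.

We use the Lang--Weil estimate \cite{LW} in the following form. Let $X$ be an irreducible variety over $\K$ that is stable under $\sigma^e$, and let $H$ be a hypersurface not containing $X$. Then $X\setminus H$ has a point fixed by $\sigma^e$, provided that $q^e$ exceeds a bound depending only on the ambient dimension and the degrees of $X$ and $H$. Whenever we apply this for large $q$, B\'ezout's theorem bounds these quantities in terms of $n$ and $r$.

A \emph{form of degree $e$} on $G$ is a polynomial $f$ in the entries of a $k\times n$ matrix $M$ such that $f(BM)=\det(B)^ef(M)$ for all $B\in\GL_k(\K)$.

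\begin{lemma}\label{lem:CW}
A nonzero rational form of degree $e$, with $0<e<n$, vanishes at some rational point of $G$.
\end{lemma}
\begin{proof}
The Grassmannian is arithmetically Cohen--Macaulay \cite{Hochster}, with canonical bundle $\mathcal O(-n)$. So $\mathcal O(-e)$ has no cohomology, and $\mathcal O$ has only the constants. The zero scheme $Z$ therefore has $H^0(Z,\mathcal O_Z)=\F_q$ and $H^i(Z,\mathcal O_Z)=0$ for $i>0$. By Fulton's formula \cite{Fulton}, $|Z(\F_q)|$ is congruent, modulo the characteristic, to the alternating sum of the traces of Frobenius on these groups. This sum is $1$.
\end{proof}

For $x\in\K^{\Z/n}$ and a matrix with rows $d_1,\dots,d_k$, let $\theta_x$ be the determinant with rows $d_1,xd_1,\dots,d_k,xd_k$. This is a form of degree two. It vanishes at $D$ exactly when $xy\in D$ for some nonzero $y\in D$. A projective transformation of the entries of $x$ changes $\theta_x$ only by a nonzero factor.

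An \emph{array of type $(q,n,r)$} is a matrix $(x_{j,i})$ over $\K$, indexed by $\Z/r\times\Z/n$, such that
\[
x_{j+1,i+1}=x_{j,i}^q
\]
and each row $x_j$ has distinct entries. Put $f_j=\theta_{x_j}$. Up to sign, $\sigma$ sends $f_j$ to $f_{j+1}$, so a rational zero of one $f_j$ is a zero of all of them. The array is \emph{anisotropic} if there is no such zero.

\begin{proposition}\label{prop:array}
Let $n\ge8$ and $k<r<n$, and let $q$ be large. If $V(r,q^n)$ contains a maximum $(k-1)$-scattered subspace, then there is an anisotropic array of type $(q,n,r)$.
\end{proposition}
\begin{proof}
Let $U\le V$ be such a subspace, so that $\dim_{\F_q}U=2r$. Write $V\otimes\K=\bigoplus_iV_i$, where $y\in\K^{\Z/n}$ acts on the $r$-dimensional space $V_i$ as $y_i$. Let $\pi_i\colon U\otimes\K\to V_i$ be the projections, and let $\Theta(M)$ be the determinant of
\[
(U\otimes\K)^k\longrightarrow\bigoplus_iV_i,\qquad
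(u_1,\dots,u_k)\longmapsto\Bigl(\sum_\nu M_{\nu i}\,\pi_i(u_\nu)\Bigr)_i .
\]
Up to a scalar, $\Theta$ is a rational form of degree $2r$. It is homogeneous in each column of $M$, and by Lemma~\ref{lem:criterion} it has no rational zero on $G$.

\smallskip
\emph{Step 1: the factors of $\Theta$.} Since $\GL_k$ and the group of column scalings are connected, every factor of $\Theta$ is a form that is homogeneous in each column. By Lemma~\ref{lem:CW}, a nonconstant rational factor has degree at least $n$. As $2r<2n$, the form $\Theta$ is irreducible over $\F_q$. It is thus the product of the $m$ conjugates of an absolutely irreducible form $f$ of degree $e$, where $me=2r$. By Lang--Weil, $m>1$.

Let $w_i$ be the degree of $f$ in column $i$. Since $\sigma^m$ fixes $f$ up to a scalar and $\gcd(m,n)\le2$, we have $w_{i+2}=w_i$. Take an $\F_{q^2}$-subspace $D$ of $L$ of $\F_q$-dimension $k$. Over $\K$, it has a basis of $k/2$ vectors supported on the even coordinates and $k/2$ vectors supported on the odd ones. For this basis, scaling the even columns is the same as scaling $k/2$ rows. As $f(D)\ne0$, we get $kw_0=ek/2$, and similarly $kw_1=ek/2$. Hence $e$ is even, and so $m=r$, $e=2$ and all $w_i=1$.

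\smallskip
\emph{Step 2: values on matchings.} For a perfect matching $\mu=(i_1i_1'|\cdots|i_ki_k')$ of $\Z/n$, let $f(\mu)$ be the value of $f$ at the matrix whose rows are the indicator vectors of the edges. It does not depend on the order of the rows.

These values determine $f$. Indeed, $f$ is multilinear in the columns. When all columns are standard basis vectors $\epsilon_\nu$, scaling the rows shows that $f$ vanishes unless each $\epsilon_\nu$ occurs twice. Moreover,
\begin{equation}\label{eq:three}
f(ab|cd|\mu')+f(ac|bd|\mu')+f(ad|bc|\mu')=0
\end{equation}
for every matching $\mu'$ of the remaining indices. To see this, take $\epsilon_1,\epsilon_2,\epsilon_2,\epsilon_2$ as columns $a,b,c,d$, apply the transvection $\epsilon_2\mapsto\epsilon_2+\lambda\epsilon_1$, and extract the coefficient of $\lambda$.

Put $\Delta_{ii'}=\det(\pi_i,\pi_{i'})$. The conjugates of $f$ are its images under the powers of $\sigma^n$, which act only on the coefficients. Since $r$ is odd, there are nonzero constants $c_0,c_1$ with
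\begin{equation}\label{eq:norm}
c_0\prod_{j=0}^{r-1}f(\mu)^{q^{nj}}=\Theta(\mu)=c_1\sgn(i_1i_1'\cdots i_ki_k')\prod_\nu\Delta_{i_\nu i_\nu'}.
\end{equation}

We claim that $f(\mu)\ne0$ for all $\mu$. The vanishing of $\Delta_{ii'}$ depends only on $i'-i$. Put $H=\{i:\Delta_{0i}=0\}$, so that $0\in H=-H$. The matching $\mu_0$ with edges $\{i,i+k\}$ represents the rational subspace $\F_{q^k}$, and hence $k\notin H$.

Suppose that $b,c\in H$ and $b-c\notin H$. Then $b,c$ are distinct and lie outside $\{0,k\}$. Modify $\mu_0$ so that it contains $\{b,c\}$ and $\{b+k,c+k\}$. By \eqref{eq:norm}, $f$ is nonzero on the result, which still contains $\{0,k\}$. The other two matchings of $\{0,k,b,c\}$ give the value zero, contrary to \eqref{eq:three}. Thus $H$ is a subgroup of $\Z/n$ not containing $k$. As $n$ is a power of two, $H=0$, which proves the claim.

\smallskip
\emph{Step 3: cross-ratios.} Consider matrices that are block diagonal, with a $2\times4$ block in columns $a,b,c,d$. On these, $\Theta$ is a nonzero product of a polynomial in the first block and a polynomial in the second. By unique factorization the same is true of $f$. Hence
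\[
\chi(a,b;c,d)=-\frac{f(ac|bd|\mu')}{f(ad|bc|\mu')}
\]
does not depend on $\mu'$. By \eqref{eq:three}, it differs from $0$ and $1$, and it determines all values of $\chi$ on $\{a,b,c,d\}$.

Put $\eta=\chi(a,b;c,d)\chi(a,b;d,d')\chi(a,b;d',c)$. Choose a sixth index $a'$, and fix a matching of the other $n-6$ indices. Regard the bijections $(a,b,a')\to(c,d,d')$ as matchings. Then $-\eta$ is the product of $f$ over the three even bijections, divided by the product over the three odd ones. This expression is invariant under cyclic shifts of either triple and under exchange of the triples. Since $\eta$ does not depend on $a'$, it does not depend on any one of the six indices, and so it is constant. Exchanging $a$ and $b$ inverts it, whence $\eta=\pm1$. By \eqref{eq:norm}, the same quotient formed with $\Theta$ equals both $(-\eta)^r$ and $-1$. Therefore $\eta=1$, that is,
\begin{equation}\label{eq:cocycle}
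\chi(a,b;c,d)\,\chi(a,b;d,d')=\chi(a,b;c,d').
\end{equation}

Put $x_0=\infty$, $x_1=0$, $x_2=1$, and $x_d=\chi(0,1;2,d)$ for the other indices. Then $\chi(0,1;c,d)=x_d/x_c$, so the $x_i$ are distinct. Move them into $\K$ by a projective transformation. The function $\chi_x$ defined by $\theta_x$ in place of $f$ is the usual cross-ratio of the $x_i$. It agrees with $\chi$ on all quadruples containing $0$ and $1$. By \eqref{eq:cocycle}, it agrees with $\chi$ on all quadruples containing $0$, and then on all quadruples. Any two matchings are connected by switches of two edges, so $f$ is a multiple of $\theta_x$.

As $\sigma^r$ fixes $f$ up to a scalar, $\sigma^rx$ and $x$ have the same cross-ratios. By Lang's theorem \cite{Lang} for $\PGL_2$, a further projective transformation gives $\sigma^rx=x$. No entry is then infinite, since $x_{i+r}=x_i^{q^r}$ and the entries are distinct. The rows $\sigma^jx$ form the required array.
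\end{proof}

For a set $A\subseteq\Z/n$ of even size, let $G_A$ be the Grassmannian of subspaces of $\K^A$ of dimension $|A|/2$. Let $f_{j,A}$ be the form on $G_A$ defined by the restriction of $x_j$ to $A$. If $\Z/n$ is partitioned into such sets $A_\beta$, and $D_\beta\in G_{A_\beta}$, then
\begin{equation}\label{eq:product}
f_j\Bigl(\bigoplus_\beta D_\beta\Bigr)=\pm\prod_\beta f_{j,A_\beta}(D_\beta).
\end{equation}

\begin{lemma}\label{lem:restrict}
Let $(x_{j,i})$ be an anisotropic array of type $(q,n,r)$, and let $b\mid n/4$. Then $(x_{bj,bi})$ is an anisotropic array of type $(q^b,n/b,r)$.
\end{lemma}
\begin{proof}
Put $B=b\Z/n\Z$. If $D\in G_B$ is a $\sigma^b$-stable zero of $f_{0,B}$, then $\bigoplus_{\beta=0}^{b-1}\sigma^\beta D$ is a rational zero of $f_0$, by \eqref{eq:product}.
\end{proof}

\section{Independent sextuples}\label{sec:six}

Let $\C$ be the $\K$-span of the polynomials
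\[
C_\pi(z_1,\dots,z_6)=\prod_{\nu=1}^3\bigl(z_{3+\pi(\nu)}-z_\nu\bigr),\qquad\pi\in S_3 .
\]
A projective transformation of the arguments multiplies all of them by the same nonzero factor. Normalizing the arguments to $(0,1,\infty,\alpha,\beta,z)$ identifies $\C$ with the space of polynomials
\begin{equation}\label{eq:normal}
c_1\alpha+c_2\beta+c_3z+c_4\alpha\beta+c_5\alpha z+c_6\beta z,\qquad c_1+\dots+c_6=0 .
\end{equation}
So $\dim\C=5$, and the only relation is $\sum_\pi\sgn(\pi)C_\pi=0$.

Six vectors $z_1,\dots,z_6\in\K^{\Z/r}$ are an \emph{independent sextuple} if no nonzero $c\in\C$ vanishes at $(z_{1,j},\dots,z_{6,j})$ for all $j$. Equivalently, the $r\times6$ matrix $\bigl(C_\pi(z_{1,j},\dots,z_{6,j})\bigr)$ has a nonzero minor of order five. For a quintuple $A=(z_1,\dots,z_5)$, define a linear map $\lambda_A\colon\C\to\K^{\Z/r}\oplus\K^{\Z/r}$ by
\[
\lambda_A(c)=(y,y'),\qquad c(z_{1,j},\dots,z_{5,j},Z)=y_jZ-y_j' .
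\]

Fix an anisotropic array of type $(q,n,r)$, with columns $\xi_i$. Then $\sigma\xi_i=\xi_{i+1}$, and the entries of each column are conjugate over $L$ and lie in $\F_{q^{nr}}$. Call four distinct indices $i$ \emph{concyclic} if the cross-ratio of the corresponding $x_{0,i}$ lies in $L$. In that case all rows give the same cross-ratio. Otherwise, since $r$ is prime, they give $r$ distinct ones.

\begin{lemma}\label{lem:base}
If $n\ge150$, there is a quintuple $A$ of columns for which $\lambda_A$ is injective.
\end{lemma}
\begin{proof}
Define a \emph{circle} to be a set of three indices together with all indices concyclic with them. Two distinct circles share at most two indices, and translates of circles are circles.

Suppose that a circle $S$ has more than $n/5$ elements. Six distinct translates of $S$ would cover at least $6|S|-30>n$ indices, so $S$ has at most five translates. It is therefore invariant under $4\Z/n\Z$, and contains a coset of the subgroup $B$ of order four. Then $B$ is concyclic, so the forms $f_{j,B}$ are proportional. They define a quadric section of $G_B$ that is stable under $\sigma^{n/4}$. Lemma~\ref{lem:CW} now contradicts Lemma~\ref{lem:restrict}.

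Hence every circle has at most $n/5$ elements, and we can successively choose five indices, no four of which are concyclic. Let $A$ consist of these columns, and normalize their entries in row $0$ to $0,1,\infty,\alpha,\beta$. Then none of
\[
\alpha,\qquad\beta,\qquad\frac\alpha\beta,\qquad\frac{\alpha-1}{\beta-1},\qquad\frac{\alpha^{-1}-1}{\beta^{-1}-1}
\]
lies in $L$. The kernel of $\lambda_A$ is stable under $\sigma^n$. If it is nonzero, it contains a nonzero element \eqref{eq:normal} with coefficients in $L$, and
\[
c_3+c_5\alpha+c_6\beta=0,\qquad c_1\alpha+c_2\beta+c_4\alpha\beta=0 .
\]

If $c_3=c_5=c_6=0$, the second equation becomes $c_1(\beta^{-1}-1)+c_2(\alpha^{-1}-1)=0$, which is impossible. So the first equation is nontrivial, and it forces $c_3c_5c_6\ne0$. Use it to eliminate $\beta$ from the second. Since $\alpha$ has degree $r>2$ over $L$, we obtain $c_4=c_2=c_1=0$. Then $c_5(\alpha-1)+c_6(\beta-1)=0$, again a contradiction.
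\end{proof}

\begin{proposition}\label{prop:sextuple}
If $k\ge5^{21}$, $r>5^4$ and $q$ is large, then some sextuple of columns is independent.
\end{proposition}
\begin{proof}
Suppose that none is, repetitions being allowed. Consider the polynomials on $\K^{\Z/r}$ that involve at most five coordinates, have degree at most one in each, and vanish at every $\xi_i$. Their common zero set $\Gamma$ is rational and contains the $\xi_i$. The minors that define independence have this shape in each of their six arguments. Replacing one argument at a time, we see that no sextuple of points of $\Gamma$ is independent.

Consequently, if $A\in\Gamma^5$ and $\lambda_A$ is injective, its image $W_A$ contains a nonzero vector $(y,zy)$ for every $z\in\Gamma$. If $A$ and $z$ are fixed by $\sigma^e$ and $r\nmid e$, we can take $y$ fixed by $\sigma^e$. Then $y$ has no zero entry.

Let $A_0$ be given by Lemma~\ref{lem:base}, and put
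\[
\Gamma'=\{[y,y']\in\PP(W_{A_0}):\ y_j\ne0\text{ for all }j,\ y'/y\in\Gamma\}.
\]
This is an open subset of an intersection of quintics in $\PP^4$. By B\'ezout's theorem it has at most $5^4$ irreducible components. Let $\Gamma^*\subseteq\Gamma$ be the closure of its image under $[y,y']\mapsto y'/y$.

Call a point \emph{tame} if it is fixed by some $\sigma^e$ with $r\nmid e$. By the preceding paragraph on $W_A$, every tame point of $\Gamma$ lies in $\Gamma^*$. Conversely, each component of $\Gamma'$ is stable under $\sigma^{ne}$ for some $e\le5^4<r$, so its tame points are dense by Lang--Weil. Hence $\Gamma^*$ is the closure of the set of tame points of $\Gamma$. In particular, it is rational and contains the $\xi_i$.

Now $\sigma$ permutes the components of $\Gamma^*$, of which there are at most $5^4$. So $A_0$ lies on a product of five components that is stable under $\sigma^e$ for some $e\le5^{20}$. By Lang--Weil, this product contains a point $A$ fixed by $\sigma^e$ with $\lambda_A$ injective. The space
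\[
W=W_A+\sigma W_A+\dots+\sigma^{e-1}W_A
\]
is rational, has dimension at most $5^{21}\le k$, and contains a nonzero vector $u=(y,\xi_0y)$. We may take $u$ fixed by $\sigma^n$, so that $y$ has no zero entry.

Write $u=\sum_\nu d_\nu w_\nu$, where the $w_\nu$ form a $\sigma$-fixed basis of $W$ and $d_\nu\in L$. Let $D\le L$ be a $k$-dimensional $\F_q$-subspace containing the $d_\nu$. We have $\sigma^iu=\sum_\nu d_\nu^{q^i}w_\nu$ for all $i$. Taking the coordinate $j=0$ in each half of this identity shows that the nonzero vector $\bigl((\sigma^iy)_0\bigr)_i$ and its product with the row $x_0$ both lie in $D\otimes\K$. Thus $f_0(D)=0$, a contradiction.
\end{proof}

\section{Transversal intersections}\label{sec:regular}

Let $J\subseteq\Z/r$. A point $D\in G_A$ is \emph{$J$-regular} if the forms $f_{j,A}$ vanishing at $D$ are exactly those with $j\in J$, and their differentials at $D$ are linearly independent. We shall find such points with $|J|$ close to $\frac23|A|$.

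Consider a point $D=\bigoplus_\beta D_\beta$ as in \eqref{eq:product}. The tangent space of $G$ at $D$ is the direct sum of the spaces
\[
T_{\beta\delta}=\Hom(D_\delta,\K^{A_\beta}/D_\beta).
\]

\begin{lemma}\label{lem:taylor}
Fix $j$, and let $I$ be the set of $\beta$ with $f_{j,A_\beta}(D_\beta)=0$. Suppose that $D_\beta+x_jD_\beta$ is a hyperplane of $\K^{A_\beta}$ for each $\beta\in I$; this holds if $df_{j,A_\beta}\ne0$ at $D_\beta$. Then $f_j$ has order at least $|I|$ at $D$, and its term of degree $|I|$ is a nonzero multiple of
\[
\det(\lambda_{\beta\delta})_{\beta,\delta\in I}.
\]
Here $\lambda_{\beta\delta}$ is a linear form on $T_{\beta\delta}$ that is nonzero for $\beta\ne\delta$, and $\lambda_{\beta\beta}$ is a nonzero multiple of $df_{j,A_\beta}$.
\end{lemma}
\begin{proof}
Choose a complement of each $D_\beta$ in $\K^{A_\beta}$. The points near $D$ are the graphs of the maps $X$ from $D$ to the sum of these complements, and $f_j$ is the determinant of
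\[
(d,d')\longmapsto(d+Xd)+x_j(d'+Xd').
\]
At $X=0$, the kernel has a basis $(-x_jy_\delta,y_\delta)$, $\delta\in I$, with $y_\delta\in D_\delta$. The image is defined by functionals $w_\beta$, $\beta\in I$, where $w_\beta$ is supported on $A_\beta$ and annihilates $D_\beta+x_jD_\beta$. Taking a Schur complement gives the stated term, with
\[
\lambda_{\beta\delta}(X)=w_\beta\bigl(x_jXy_\delta-X(x_jy_\delta)\bigr).
\]
The same computation for a single block identifies $\lambda_{\beta\beta}$.

Let $\beta\ne\delta$. If $y_\delta$ and $x_jy_\delta$ are independent, then $\lambda_{\beta\delta}$ is clearly nonzero. Otherwise $x_jy_\delta=x_{j,i}y_\delta$ for some $i\in A_\delta$, and $\lambda_{\beta\delta}(X)=w_\beta\bigl((x_j-x_{j,i})Xy_\delta\bigr)$. This is again nonzero, because $x_j-x_{j,i}$ has no zero entry on $A_\beta$.
\end{proof}

Next let $A=(i_1,\dots,i_6)$ consist of distinct indices, and let $\ell_{j,A}\in\C^*$ be evaluation at $(x_{j,i_1},\dots,x_{j,i_6})$. For $X\in\K^{3\times3}$, let $D(X)\in G_A$ be the row space of $(I_3\mid X)$. Expanding the determinant gives
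\[
f_{j,A}(D(X))=\pm\ell_{j,A}(\Phi(X)),\qquad
\Phi(X)=\sum_\pi\sgn(\pi)X_\pi C_\pi,\qquad X_\pi=\prod_\nu X_{\nu,\pi(\nu)}.
\]

\begin{lemma}\label{lem:submersion}
There is a nonzero homogeneous polynomial $P$ of degree $14$ on $\C$ such that every $v$ with $P(v)\ne0$ equals $\Phi(X)$ for some $X$ at which $d\Phi$ is surjective.
\end{lemma}
\begin{proof}
The differential of the homomorphism of tori $X\mapsto(X_\pi)$ is the incidence matrix of the graph $K_{3,3}$, which has rank five over every field. So this homomorphism is a submersion onto the torus in $(\K^*)^6$ on which the even and the odd coordinates have the same product.

Write $v=\sum_\pi\sgn(\pi)v_\pi C_\pi$. The $v_\pi$ are determined up to adding a common constant. The polynomial
\[
\prod_{\pi\text{ even}}(v_\pi+T)-\prod_{\pi\text{ odd}}(v_\pi+T)
\]
has degree at most two in $T$. Let $P(v)$ be the product of its coefficient of $T^2$, its discriminant, and the nine differences $v_\pi-v_{\pi'}$ with $\pi$ even and $\pi'$ odd. Each factor is well defined on $\C$ and is nonzero in every characteristic. If $P(v)\ne0$, there is a simple root $T$, and no $v_\pi+T$ is zero. The line of representatives of $v$ therefore meets the torus transversally, which proves the lemma.
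\end{proof}

\begin{proposition}\label{prop:regular}
For every $\gamma<2/3$ there are a power of two $n_1$ and positive integers $c>\gamma n_1$ and $w>c$ with the following property. If $r>w$ and $q$ is large, then every anisotropic array of type $(q,n_1,r)$ has a $J$-regular point in $G$, for some complete residue system $J\subseteq\{0,\dots,w-1\}$ modulo $c$.
\end{proposition}
\begin{proof}
Choose $m\ge1$ with $4m/(6m+1)>\gamma$, and put
\[
u=6m+1,\qquad p=m\bigl(\lfloor n_1/u\rfloor-31\bigr)-1,\qquad c=4p .
\]
Take $n_1\ge2\cdot5^{21}$ so large that $p\ge1$ and $c>\gamma n_1$. The number $w\ge5^4$ is chosen in Step 2.

\smallskip
\emph{Step 1: choosing the columns.} By Proposition~\ref{prop:sextuple}, there are five rows giving a minor that is nonzero at some sextuple of columns. In each argument, this minor is a linear function of the vector $\hat\xi_i=\bigotimes_j(1,x_{j,i})\in\K^{32}$, where $j$ runs over the five rows. Some power of $\sigma$ fixes the row indices and shifts the column indices by $u$, and $u$ generates $\Z/n_1$. By Lemma~\ref{lem:span}, any $32$ consecutive terms of a progression with difference $u$ give vectors $\hat\xi_i$ that span the same space as all the $\hat\xi_i$.

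Replacing one index at a time, we obtain an independent sextuple with indices in $[0,32u)$ and with prescribed residues modulo $u$. Do this for $m$ disjoint sets of six residues, and translate by multiples of $u$. This gives pairwise disjoint sets $A_0,\dots,A_p$ of six indices, each defining an independent sextuple.

\smallskip
\emph{Step 2: choosing the rows.} Write $\ell_{j,\beta}=\ell_{j,A_\beta}$. These functionals are nonzero, and for fixed $\beta$ they span $\C^*$. A \emph{flat} is a set $\{j:\ell_{j,\beta}(v)=0\}$ with $0\ne v\in\C$. By Lemma~\ref{lem:span}, a flat contains no five-term progression with difference prime to $r$. By van der Waerden's theorem \cite{vdW}, we can therefore choose $w>c$, depending only on $c$, with the following property: if $r>w$, no residue class modulo $c$ within $[0,w)$ is covered by $2c+15$ flats.

For $\beta=1,\dots,p$ in turn, we choose a set $J_\beta\subseteq[0,w)$ of four rows, with the next four residues modulo $c$, and a vector $v_\beta\in\C$. We require:
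\begin{enumerate}
\item the $\ell_{j,\beta}$ with $j\in J_\beta$ are independent, with common kernel $\K v_\beta$;
\item $P(v_\beta)\ne0$;
\item $\ell_{j,\beta}(v_\beta)\ne0$ whenever $j\in J_\delta$ and $\delta\ne\beta$.
\end{enumerate}
Let $P_\beta$ be the product of $P$ and the $\ell_{j,\beta}$ with $j\in J_1\cup\dots\cup J_{\beta-1}$. Starting from $H=\C$, we replace $H$ four times by a hyperplane $H\cap\ker\ell_{j,\beta}$ on which $P_\beta$ is not identically zero. At most $c+14$ hyperplanes of $H$ are unsuitable, so $j$ has to avoid at most $c+15$ flats. It must also avoid the flats of $v_1,\dots,v_{\beta-1}$. The choice of $w$ makes this possible.

Put $J=\bigcup_\beta J_\beta$. By Lemma~\ref{lem:submersion}, we can write $v_\beta=\Phi(X_\beta)$ with $d\Phi$ surjective at $X_\beta$. Put $D_\beta=D(X_\beta)\in G_{A_\beta}$. Among the rows in $J$, exactly those in $J_\beta$ give forms vanishing at $D_\beta$, and their differentials are independent. Moreover, every $f_{j,A_\beta}$ vanishing at $D_\beta$ has nonzero differential there.

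\smallskip
\emph{Step 3: the rows outside $J$.} Since $A_0$ defines an independent sextuple, it contains four indices that are not concyclic. Let $A'$ be the set of these four. Split the indices outside $A',A_1,\dots,A_p$ into pairs, and on each pair take the line spanned by $(1,1)$, at which no form vanishes. Consider the direct sums of these lines, of $D_1,\dots,D_p$, and of a subspace $D'\in G_{A'}$ with $f_{j,A'}(D')\ne0$ for all $j\in J$.

At every such point, the $f_j$ with $j\in J$ vanish and have independent differentials, which are zero on $T_{\beta\delta}$ for $\beta\ne\delta$. These points form an irreducible set. So they are smooth points of a single component $X$ of $\{f_j=0:j\in J\}$. It suffices to show that no $f_{j'}$ with $j'\notin J$ vanishes on $X$, since a general point of $X$ is then $J$-regular.

If $f_{j',A_\beta}(D_\beta)\ne0$ for all $\beta\ge1$, a general choice of $D'$ shows this. Otherwise take $D'=\langle1,x_{j'}\rangle\le\K^{A'}$. Then $f_{j,A'}(D')=\pm\det(1,x_{j'},x_j,x_jx_{j'})$ vanishes only if rows $j$ and $j'$ have the same cross-ratio on $A'$, that is, only for $j=j'$. Also $D'+x_{j'}D'$ has dimension three. So Lemma~\ref{lem:taylor} applies to $f_{j'}$, with $|I|\ge2$.

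The tangent space of $X$ contains the sum of the $T_{\beta\delta}$ with $\beta\ne\delta$. On this sum, the determinant in Lemma~\ref{lem:taylor} has zero diagonal and independent entries elsewhere, so it is nonzero. Hence $f_{j'}$ does not vanish on $X$.
\end{proof}

\section{Non-existence for large $q$}\label{sec:nonexist}

Fix an array of type $(q,n,r)$, and let
\[
Y=\{D\in G:\ f_j(D)=0\text{ for all }j\}.
\]
For $b\mid n/4$, partition $\Z/n$ into the cosets $B_\beta=\beta+b\Z/n\Z$, where $\beta\in\Z/b$.

\begin{lemma}\label{lem:unibranch}
Let $D_\beta\in G_{B_\beta}$ be $J_\beta$-regular for each $\beta$. Suppose that every row lies in exactly one $J_\beta$, except possibly one row that lies in exactly two. Then $D=\bigoplus_\beta D_\beta$ lies on exactly one irreducible component of $Y$.
\end{lemma}
\begin{proof}
If $j$ lies only in $J_\beta$, then $df_j$ is a nonzero multiple of $df_{j,B_\beta}$. So if there is no exceptional row, $Y$ is smooth at $D$.

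Otherwise, let $j\in J_\beta\cap J_\delta$ with $\beta\ne\delta$. Near $D$, the other $r-1$ forms define a smooth variety $Y'$. By Lemma~\ref{lem:taylor}, the initial term of $f_j$ is a nonzero multiple of
\[
\lambda_{\beta\beta}\lambda_{\delta\delta}-\lambda_{\beta\delta}\lambda_{\delta\beta}.
\]
By regularity, these four linear forms remain independent on the tangent space of $Y'$. The initial term of $f_j$ on $Y'$ is thus irreducible. Hence the associated graded ring of $\mathcal O_{Y',D}/(f_j)$ is a domain, and so is this local ring itself.
\end{proof}

A \emph{$J$-cell} on $B_\beta$ is an irreducible component of $\{f_{j,B_\beta}=0:j\in J\}$ that contains a $J$-regular point. Its $J$-regular points form a dense open subset. Near such a point, the forms indexed by $J$ are part of a system of local coordinates. Consequently, for every $J'\subseteq J$, a $J$-cell lies in a unique $J'$-cell. The only $\varnothing$-cell is $G_{B_\beta}$.

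A \emph{state} consists of a partition $(J_\beta)$ of $\Z/r$, with empty parts allowed, and a $J_\beta$-cell $X_\beta$ on each $B_\beta$. By Lemma~\ref{lem:unibranch}, the irreducible set $\prod_\beta X_\beta$ lies in a unique component of $Y$. We call it the component of the state.

Suppose instead that the sets $J_\beta$ cover $\Z/r$, with a single row $j$ covered twice. Deleting $j$ from either of its two sets, and enlarging the corresponding cell, gives two states. We say that they differ by a \emph{transfer} of $j$. Their components both contain $\prod_\beta X_\beta$, so they coincide by Lemma~\ref{lem:unibranch}.

\begin{proof}[Proof of Theorem~\ref{thm:nonexist}]
Take $n_1,c,w$ from Proposition~\ref{prop:regular}, and put $b=n/n_1$. Since $c>\gamma n_1$, for $n$ sufficiently large we have $b\ge4$, $r>w$ and
\begin{equation}\label{eq:room}
c(b-1)-w\ge r .
\end{equation}
As $r<n$, a bound on $q$ in terms of $n$ and $r$ gives one in terms of $n$ alone.

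Suppose that $q$ is large and a maximum subspace exists. Proposition~\ref{prop:array} gives an anisotropic array of type $(q,n,r)$, so $Y$ has no rational point. By Lemma~\ref{lem:restrict} and Proposition~\ref{prop:regular}, there is a $bJ$-cell $X$ on $B_0$, where $J\subseteq[0,w)$ is a complete residue system modulo $c$.

Put $J^{(i)}=b(J+ci)\subseteq\Z/r$. The sets $J+ci$ with $0\le i<b-1$ cover all integers in $[w,c(b-1))$. By \eqref{eq:room}, any $b-1$ consecutive sets $J^{(i)}$ therefore cover $\Z/r$.

Choose a positive integer $\nu$ with
\[
\nu\equiv1\pmod b,\qquad\nu\equiv bc\pmod r .
\]
These residues are units. So we may also require $\nu$ to be prime to the degree over $\F_q$ of a finite field over which all components of $Y$ are defined. Put $\tau=\sigma^\nu$. Then $\tau^iX$ is a $J^{(i)}$-cell on $B_i$, for every $i\in\Z$.

Define a state $\mathcal S_m$ as follows. For $m-b+1<i\le m$, assign to $B_i$ the set of rows
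\[
J^{(i)}\setminus\bigl(J^{(i+1)}\cup\dots\cup J^{(m)}\bigr)
\]
and the cell for this set that contains $\tau^iX$. Assign the empty set to the remaining coset $B_{m+1}$. By construction, $\tau\mathcal S_m=\mathcal S_{m+1}$.

Starting from $\mathcal S_m$, transfer the rows of $J^{(m+1)}$ to $B_{m+1}$ one at a time, using on $B_{m+1}$ the cells that contain $\tau^{m+1}X$. At the end no row is left on $B_{m-b+2}$, because $J^{(m-b+3)},\dots,J^{(m+1)}$ cover $\Z/r$. We have thus reached $\mathcal S_{m+1}$.

It follows that the component of $\mathcal S_0$ is stable under $\tau$. By the choice of $\nu$, it is stable under $\sigma$. By Lang--Weil it contains a rational point, which is a contradiction.
\end{proof}

\begin{remark}
Let $n$ be a power of two and $h+1=n/2$, and let $r_0$ be the least integer such that maximum $h$-scattered subspaces exist for all $q$ and all $r\ge r_0$. Theorem~\ref{thm:nonexist}, the prime number theorem and \eqref{eq:GN} give
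\[
\Bigl(\frac43-o(1)\Bigr)(h+1)\le r_0\le h^2+1 .
\]
The order of growth of $r_0$ remains open. So does the conjecture for a fixed small value of $q$.
\end{remark}

\end{document}
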